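# A short proof that the finite Hilbert transform cannot be extended

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curbera, Okada and Ricker proved that the finite Hilbert transform $T$, acting on a rearrangement invariant space $X$ on $(-1,1)$ with non-trivial Boyd indices, has no continuous $X$-valued extension to a larger Banach function space. We deduce this in a few lines from Plancherel's theorem and Fatou's lemma. The point is that $|T(e^{inx}g)|\to|g|$ as $n\to\infty$. The proof does not use rearrangement invariance, and it gives the underlying norm inequality with the sharp constant $1$. We also give a short proof of their characterization of $X$ by the transforms $T(f\chi_A)$, using Baire's theorem in place of Talagrand's theorem on $L^0$-valued measures.

## 1. Introduction

Functions are complex-valued and measurable on $(-1,1)$, and are identified if they agree almost everywhere. Sets are measurable, and $L^p=L^p(-1,1)$. The finite Hilbert transform of $f\in L^1$ is

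$$
Tf(t)=\frac1\pi\,\mathrm{p.v.}\!\int_{-1}^1\frac{f(x)}{x-t}\,dx,\qquad -1<t<1 .
$$

A *normed function space* is a normed space $X$ of functions such that $f\in X$ and $|g|\le|f|$ imply $g\in X$ and $\|g\|_X\le\|f\|_X$. We put $\|f\|_X=\infty$ for $f\notin X$. As in [2, 3], a *Banach function space* is a complete normed function space with the Fatou property: $0\le f_n\uparrow f$ implies $\|f_n\|_X\uparrow\|f\|_X$.

Every rearrangement invariant (r.i.) Banach function space satisfies $L^\infty\subseteq X\subseteq L^1$. If its Boyd indices are non-trivial, that is, $0<\underline\alpha_X\le\overline\alpha_X<1$, then $T$ is bounded on $X$. See [1, Corollary II.6.7 and Theorem III.5.18]. We need these two facts only to see that our theorems cover such spaces.

The question is whether $T\colon X\to X$ extends continuously, with values still in $X$, to a larger function space. The natural candidate is the *optimal domain*

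$$
[T,X]=\{f\in L^1: Th\in X\text{ whenever }|h|\le|f|\},\qquad
\|f\|_{[T,X]}=\sup_{|h|\le|f|}\|Th\|_X .
$$

### Previous results

Okada, Ricker and Sánchez Pérez [9, Example 4.21] showed that there is no such extension when $X=L^p$, $1<p<\infty$, $p\ne2$.

The main result of Curbera, Okada and Ricker [2, Theorems 4.7 and 5.3] is that there is no extension, and that $[T,X]=X$, in two cases:

- $X$ is r.i. with both Boyd indices in $(0,\frac12)$ or both in $(\frac12,1)$;
- $X=L^2$.

For these spaces they also show that $f\in L^1$ belongs to $X$ if and only if every $T(f\chi_A)$ does. The first case rests on inversion formulae for $T$, obtained from weighted inequalities and interpolation. The second rests on random signs and on Laeng's refinement [8] of the Stein–Weiss formula for the distribution of the Hilbert transform of an indicator function. The finiteness of $\|f\|_{[T,X]}$ on $[T,X]$ is derived from Talagrand's factorization theorem [10] and the Dieudonné–Grothendieck theorem.

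In [3] the same authors treated all r.i. spaces with non-trivial Boyd indices by a single argument. This is the simplest earlier proof I know of, and it is the one cited in the survey [4, §6]. It takes the properties of $[T,X]$ from [2]. It then combines duality, Khintchine's inequality, Laeng's formula and a dilation operator $E_\delta$ on the Luxemburg representation of $X$ to obtain

$$
\|f\|_X\le\sqrt2\,\|E_\delta\|\,\|f\|_{[T,X]},\qquad \delta=\frac{2}{e^\pi+1}. \tag{1}
$$

### Results

In the following statements $X$ is an arbitrary Banach function space.

**Theorem A.** *Let $Z$ be a normed function space, and let $S\colon Z\to X$ be a bounded linear operator that agrees with $T$ on $Z\cap L^\infty$. Then $Z\subseteq X$, and $\|f\|_X\le\|S\|\,\|f\|_Z$ for all $f\in Z$.*

*In particular, if $L^\infty\subseteq X\subseteq L^1$ and $T$ is bounded on $X$, then $T\colon X\to X$ has no continuous linear $X$-valued extension to a strictly larger normed function space.*

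**Theorem B.** *Let $f\in L^1$, and suppose that $T(f\chi_A)\in X$ for every set $A$. Then $f\in X$, and*

$$
\|f\|_X\le\sup_{|\theta|=1}\|T(\theta f)\|_X=\sup_{|h|\le|f|}\|Th\|_X\le4\sup_A\|T(f\chi_A)\|_X<\infty. \tag{2}
$$

**Corollary C.** *Suppose that $X\subseteq L^1$ and that $T$ is bounded on $X$. For $f\in L^1$ the following are equivalent:*

- (a) $f\in X$;
- (b) $T(\theta f)\in X$ *whenever* $|\theta|=1$;
- (c) $Th\in X$ *whenever* $|h|\le|f|$;
- (d) $T(f\chi_A)\in X$ *for every set* $A$.

*Thus $[T,X]=X$. Moreover,*

$$
\|f\|_X\le\|f\|_{[T,X]}\le\|T\|_{X\to X}\|f\|_X,\qquad f\in X. \tag{3}
$$

*For $X=L^2$ the two norms are equal.*

These statements contain the non-extension theorems, membership criteria and norm equivalences of [2] (Theorems 4.7 and 5.3, Proposition 4.2, and Corollaries 4.8, 5.4 and 5.5), as well as the theorem of [3]. The inversion formulae of [2, §3] are separate results, which we neither use nor reprove.

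The main novelty is the proof. It also improves on [2, 3] in three ways.

1. The space $X$ need not be rearrangement invariant.
2. The constant in (1) is replaced by $1$, which the case $X=L^2$ shows to be best possible. For $L^2$, the constant obtained in [2] is $\sqrt3$.
3. In Theorem A the space $Z$ need not be complete or contained in $L^1$, and $S$ need not be given by the principal value integral on unbounded functions.

### Tools

We use two textbook facts about the Hilbert transform on the line, $Hg(t)=\frac1\pi\,\mathrm{p.v.}\int_{\mathbb R}\frac{g(x)}{x-t}\,dx$. Both are in [6, Chapter 3], where the kernel has the opposite sign. If $g$ is extended by zero outside $(-1,1)$, then $Tg$ is the restriction of $Hg$ to $(-1,1)$. We write $\hat g(\xi)=(2\pi)^{-1/2}\int g(x)e^{-ix\xi}\,dx$.

**(M)** For $g\in L^2(\mathbb R)$ we have $\widehat{Hg}(\xi)=i\,\mathrm{sgn}(\xi)\,\hat g(\xi)$.

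**(K)** (Kolmogorov.) For $g\in L^1(\mathbb R)$, the function $Hg$ exists a.e., and $|\{|Hg|>\lambda\}|\le C\|g\|_1/\lambda$ for all $\lambda>0$. Hence $g_n\to g$ in $L^1$ implies $Tg_n\to Tg$ in measure.

Theorem A does not need (K). We also use Fatou's lemma for $X$:

**(F)** If $|g_n|\to|g|$ in measure and $\|g_n\|_X\le M<\infty$ for all $n$, then $\|g\|_X\le M$.

To see this, pass to a subsequence that converges a.e. and apply the Fatou property to $\inf_{k\ge n}|g_k|\uparrow|g|$.

## 2. Proof of Theorem A

**Lemma.** *Let $f$ be measurable and $M<\infty$. If $\|Th\|_X\le M$ for every bounded $h$ with $|h|\le|f|$, then $f\in X$ and $\|f\|_X\le M$.*

*Proof.* Fix $k\in\mathbb N$. Put $g=\min(|f|,k)$, extended by zero to $\mathbb R$, and $h_n(x)=e^{inx}g(x)$. Since $\hat h_n(\xi)=\hat g(\xi-n)$, fact (M) and Plancherel's theorem give

$$
\|Th_n-ih_n\|_{L^2}^2\le\|Hh_n-ih_n\|_{L^2(\mathbb R)}^2=4\int_{-\infty}^{-n}|\hat g(\xi)|^2\,d\xi\longrightarrow0\qquad(n\to\infty).
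$$

As $|h_n|=g$, it follows that $|Th_n|\to g$ in measure. By hypothesis $\|Th_n\|_X\le M$, so (F) gives $\|\min(|f|,k)\|_X\le M$. Now let $k\to\infty$ and use the Fatou property. ∎

*Proof of Theorem A.* Let $f\in Z$. If $h$ is bounded and $|h|\le|f|$, then $h\in Z\cap L^\infty$, so

$$
\|Th\|_X=\|Sh\|_X\le\|S\|\,\|f\|_Z .
$$

By the Lemma, $f\in X$ and $\|f\|_X\le\|S\|\,\|f\|_Z$. For the last assertion, note that when $L^\infty\subseteq X$, every extension of $T\colon X\to X$ agrees with $T$ on $L^\infty$. ∎

This completes the proof of the non-extension theorem.

## 3. Proofs of Theorem B and Corollary C

Theorem B assumes no bound on the norms $\|T(f\chi_A)\|_X$, so we must produce one before applying the Lemma.

*Proof of Theorem B.* For $u\in L^\infty$ put $p(u)=\|T(uf)\|_X\in[0,\infty]$. The functional $p$ is subadditive and absolutely homogeneous. It also has the following property, for every finite $c$:

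$$
\text{if } |u_n|\le1,\quad u_n\to u\text{ in measure},\quad\text{and } p(u_n)\le c,\quad\text{then } p(u)\le c. \tag{4}
$$

Indeed, $u_nf\to uf$ in $L^1$ by dominated convergence. Hence $T(u_nf)\to T(uf)$ in measure by (K), and (F) applies.

*Step 1: $M:=\sup_Ap(\chi_A)$ is finite.* The indicator functions form a closed subset of $L^1$, and hence a complete metric space with distance $|A\triangle B|$. By hypothesis, this space is the union of the sets $\{\chi_A:p(\chi_A)\le k\}$, $k\in\mathbb N$. These sets are closed by (4). By Baire's theorem there are $k$, $A_0$ and $\delta>0$ such that $p(\chi_A)\le k$ whenever $|A\triangle A_0|<\delta$.

If $|E|<\delta$, the identity $\chi_E=\chi_{A_0\cup E}-\chi_{A_0\setminus E}$ gives $p(\chi_E)\le2k$. Fix an integer $N>2/\delta$. Every set is a disjoint union of $N$ sets of measure less than $\delta$, so $M\le2kN$.

*Step 2: $p(u)\le4M$ whenever $|u|\le1$.* If $0\le u\le1$, then $u$ is the uniform limit of the averages $\frac1m\sum_{j=1}^m\chi_{\{u\ge j/m\}}$. So $p(u)\le M$ by (4). In general $u=u_1-u_2+iu_3-iu_4$ with $0\le u_j\le1$, and therefore $p(u)\le4M$.

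*Step 3: conclusion.* The functions $h$ with $|h|\le|f|$ are exactly the products $uf$ with $|u|\le1$. Step 2 and the Lemma now give $f\in X$ and

$$
\|f\|_X\le\sup_{|h|\le|f|}\|Th\|_X\le4M.
$$

It remains to check the equality in (2). If $|u|\le1$, write $u=\omega|u|$ with $|\omega|=1$. Then

$$
u=\tfrac12(\theta_++\theta_-),\qquad\text{where }\ \theta_\pm=\omega\Big(|u|\pm i\sqrt{1-|u|^2}\Big)\ \text{ and }\ |\theta_\pm|=1. \tag{5}
$$

Hence $\sup_{|u|\le1}p(u)=\sup_{|\theta|=1}p(\theta)$. ∎

*Proof of Corollary C.* We have (a)⇒(b) because $T$ maps $X$ into $X$, and (b)⇒(c) by (5). The implication (c)⇒(d) is trivial, and (d)⇒(a) is Theorem B.

The left inequality in (3) is part of (2). The right one holds because $\|Th\|_X\le\|T\|_{X\to X}\|f\|_X$ whenever $|h|\le|f|$. Finally, $\|T\|_{L^2\to L^2}\le1$ by (M), so both inequalities in (3) are equalities when $X=L^2$. ∎

## 4. Sources of the ideas

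Both devices used above are classical. Testing an operator on modulated functions is the standard way to recover the symbol of a Fourier multiplier or pseudodifferential operator. See [7] for related lower bounds for multiplier norms on Banach function spaces. Step 1 is Saks's category argument, familiar from the Vitali–Hahn–Saks and Nikodym theorems [5, §§III.7 and IV.9].

The plan of proving a lower bound for bounded functions and finishing with the Fatou property comes from [2, §5] and [3]. The simplification lies in replacing their random signs by the characters $e^{inx}$. With this choice the transforms converge in modulus to the function itself, so no averaging or information about distribution functions is needed.
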